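\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\mcO{\mathcal{O}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\cork{\operatorname{corank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title[Scrolls and du Val curves]{Scrolls and the Gauss-Wahl map for du Val curves of odd genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arbarello and Bruno proved that the Gauss-Wahl map of a general du Val curve of odd genus $g>11$ has corank one. We give a short proof of their theorem, valid also for $g=11$. It is a direct computation with the normal bundle of a special du Val curve in a rational normal scroll, and it uses no moduli of sheaves and no K3 surfaces.
\end{abstract}

\maketitle

\section{Introduction.}

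We work over $\CC$. The Gauss-Wahl map of a smooth curve $C$ of genus $g$ is
$$
\nu_C:\bigwedge^2H^0(C,\omega_C)\longrightarrow H^0(C,\omega_C^{\otimes3}),\qquad s\wedge t\mapsto s\,dt-t\,ds .
$$
Arbarello, Bruno and Sernesi \cite{ABS2} showed that, for a Brill-Noether-Petri curve of genus $g\geq12$, this map fails to be surjective exactly when $C$ is a hyperplane section of a K3 surface or of a limit of K3 surfaces. Du Val curves show that the limits are needed. They are the normalisations of plane curves of degree $3g$ with eight $g$-fold points, one $(g-1)$-fold point and no further singularity. They are hyperplane sections of singular rational surfaces in $\PP^g$, and the general one satisfies the Petri condition \cite{ABFS}. From the following theorem, Arbarello and Bruno \cite{AB} deduced that a general du Val curve of odd genus $g>11$ is not a hyperplane section of a smooth K3 surface.

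\begin{theorem}\label{main}{\rm (Arbarello, Bruno, for $s\geq 6$).}
Let $C$ be a general du Val curve of genus $g=2s+1$, with $s\geq5$. Then $\cork\nu_C=1$.
\end{theorem}

The proof in \cite{AB} specialises $C$ to a curve on a Halphen surface of index $s+1$, and recovers the surface as a Brill-Noether locus of rank-two bundles on $C$. Other extensions of $C$ are then excluded by means of Mukai's program \cite{ABS1}, Kulikov's theorem, the integration of ribbons \cite{ABS2} and Epema's classification. A bound on the Clifford index needed in that argument was supplied in \cite{A}.

The purpose of this paper is to prove Theorem \ref{main} directly. Apart from textbook facts, we use only the following result. Both parts are recalled in the introduction of \cite{CDS}. The second serves only for the well known inequality $\cork\nu_C\geq1$.

\begin{theorem}\label{WL}{\rm (Wahl \cite{W}, L'vovsky \cite{L}).}
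Let $C\subset\PP^{g-1}$ be a smooth canonically embedded curve of genus $g\geq4$.

{\rm i)} $\cork\nu_C=h^0(C,N_{C/\PP^{g-1}}(-1))-g$.

{\rm ii)} If $C$ is a hyperplane section of an integral surface in $\PP^g$ which is not a cone, this number is positive.
\end{theorem}

We start from the same specialisation as \cite{AB}. The special curve carries a pencil $\xi$ of degree $s+1$, whose divisors span the fibres of a smooth scroll $Y\subset\PP^{g-1}$. This scroll is a hyperplane section of the Segre variety $\PP^1\times\PP^s$. We show that
$$
h^0(C,N_{C/Y}(-1))=0,\qquad h^0(C,N_{Y/\PP^{g-1}}(-1)|_C)=g+1,
$$
so that $\cork\nu_C\leq1$. The second equality follows from the Euler sequence and the quadratic normality of $\eta=\omega_C\xi^{-1}$. For the first, we differentiate equations of $C$ of bidegrees $(0,2)$ and $(1,2)$ along a section of $N_{C/Y}(-1)$. This shows that the section vanishes on the unique divisor of $|\eta\xi^{-1}|$, and then on the general divisor of $|\xi|$.

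Several ingredients come from earlier work. The series $\xi$ and $\eta$, and the quadrics containing the image of $C$ under $|\eta|$, are central in \cite{AB}, which follows \cite{M} and \cite{ABS1}. What we need to know about them is obtained in \cite{AB} with the help of the Brill-Noether theorem of \cite{ABFS}; here it comes from a count of monomials. The relevance to $\nu_C$ of the quadratic normality of the residual of a pencil goes back to Voisin \cite{V}. Scrolls were used to study $\nu_C$ for curves of low gonality in \cite{CM} and \cite{B}, and the equations of a canonical curve in a scroll were studied by Schreyer \cite{S}. Finally, Step 3 in the proof of Proposition \ref{vanishing} is a fibrewise form of a familiar remark: a section of the twisted normal bundle $N(-2)$ of a projective variety kills every quadric of its ideal which is singular at a point of the variety.

\section{Du Val linear systems and Halphen surfaces}

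\subsection{Notation and first properties.}
Let $U\subset(\PP^2)^9$ be the open set of nine-tuples of distinct points $p_1,\dots,p_9$ lying on exactly one cubic, this cubic being smooth. Let $S'$ be the blow-up of $\PP^2$ at such a nine-tuple, $E_1,\dots,E_9$ the exceptional curves, $\ell$ the class of a line, and $J'\in|-K_{S'}|$ the proper transform of the cubic. Let $w\in H^0(S',J')$ be an equation of $J'$. The line bundle $\tau=\mcO_{J'}(J')$ has degree zero, and the uniqueness of the cubic is equivalent to $\tau\not\cong\mcO_{J'}$. For $j\geq0$ we set
$$
L_j=jJ'+E_9=3j\ell-jE_1-\cdots-jE_8-(j-1)E_9 .
$$
As $L_j\cdot J'=1$, there is a unique point $q_j\in J'$ with $\mcO_{J'}(L_j)\cong\mcO_{J'}(q_j)$. We have $q_0=E_9\cap J'$, and $q_i=q_j$ if and only if $\tau^{i-j}$ is trivial.

\begin{lem}\label{basis}
For $j\geq0$ we have $h^1(S',L_j)=0$, and there is a section $f_j\in H^0(S',L_j)$ cutting the divisor $q_j$ on $J'$. The sections $w^{j-i}f_i$, $0\leq i\leq j$, are a basis of $H^0(S',L_j)$. For $j\geq1$ the base scheme of $|L_j|$ is the reduced point $q_j$.
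\end{lem}

\begin{proof}
We have $h^0(E_9)=1$ and $h^1(E_9)=0$, and $f_0$ is an equation of $E_9$. All assertions but the last follow by induction from
$$
0\longrightarrow\mcO_{S'}(L_{j-1})\overset{w}\longrightarrow\mcO_{S'}(L_j)\longrightarrow\mcO_{J'}(q_j)\longrightarrow0 .
$$
Since $L_1\cdot E_9=0$ and $f_1(q_0)\neq0$, the section $f_1$ has no zero on $E_9$. Hence $w^jf_0$ and $w^{j-1}f_1$ have no common zero outside $J'$. On $J'$ the only base point is $q_j$. At this point $f_j$ and $wf_{j-1}$ are local coordinates, because $q_{j-1}\neq q_j$.
\end{proof}

Fix $g\geq2$. By duality $h^1(-L_g)=h^1(L_{g-1})=0$, so the members of $|L_g|$ are connected. By adjunction they have arithmetic genus $g$.

\begin{defin}
A (smooth) du Val curve of genus $g$ is a smooth member of $|L_g|$, for some nine-tuple in $U$.
\end{defin}

By Lemma \ref{basis}, these curves are parametrised by an open subset $\mathcal D_g$ of a $\PP^g$-bundle over $U$. Thus $\mathcal D_g$ is irreducible, and the word ``general'' in Theorem \ref{main} refers to this variety.

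Let $S$ be the blow-up of $S'$ at $q_g$, with exceptional curve $E_{10}$. Divisors and sections pulled back from $S'$ keep their names. The system $|L_g-E_{10}|$ is base point free. Its smooth members not containing $E_{10}$ meet $E_{10}$ transversally at one point. They are therefore the proper transforms of the du Val curves on $S'$, and we identify them with those curves. Such a curve $C\subset S$ is disjoint from the proper transform $J\in|-K_S|$ of $J'$, since $C\cdot J=0$. Hence
\begin{equation}\label{adj}
\mcO_C(C)\cong\omega_C .
\end{equation}

\begin{prop}\label{lower}
If $C$ is a non-hyperelliptic du Val curve of genus $g\geq4$, then $\cork\nu_C\geq1$.
\end{prop}

\begin{proof}
Let $\phi:S\to\PP^g$ be given by $|C|$, and let $H$ be the hyperplane with $\phi^*H=C$. By (\ref{adj}) and the vanishing of $h^1(\mcO_S)$, the map $C\to H$ is the canonical embedding. So the non-empty fibres of $\phi$ over $H$ are reduced points, and $\phi$ is a closed embedding over a neighbourhood of $H$. Thus $\phi(S)$ is a rational surface with hyperplane section $C$. A cone over $C$ is not rational, and Theorem \ref{WL} ii) applies.
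\end{proof}

\subsection{The index.}
Following \cite{CD}, we say that $S'$ is a \emph{Halphen surface of index $m$} if $\tau$ has order exactly $m$. Every $m\geq2$ occurs. Indeed, take a line bundle $\tau$ of order $m$ on a smooth cubic and general points $p_1,\dots,p_8$ of the cubic, and define $p_9$ by $\mcO(3)(-p_1-\cdots-p_9)\cong\tau$.

\section{Du Val curves of genus $2s+1$ on Halphen surfaces of index $s+1$}\label{special}

Throughout this section $s\geq5$, $g=2s+1$, and $S'$ has index $s+1$. Thus $q_0,\dots,q_s$ are distinct and $q_g=q_s$. On $S$ we set
$$
A=L_s-E_{10},\qquad B=(s+1)J',\qquad\text{so that}\quad A+B=L_g-E_{10}.
$$
By Lemma \ref{basis}, the system $|A|$ is base point free, and $H^0(S,A)=H^0(S',L_s)$ has the basis
$$
t_i=w^{s-i}f_i,\qquad 0\leq i\leq s .
$$
Let $\phi_A:S\to\PP^s$ be the resulting morphism, and $T_0,\dots,T_s$ the corresponding coordinates.

\subsection{Computations on the surface.}

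\begin{lem}\label{pencil}
{\rm i)} There are sections $x_0,x_1\in H^0(S,B)$ with no common zero.

{\rm ii)} $h^1(S,-2B)\leq1$ and $h^0(S,A-B)=0$.
\end{lem}

\begin{proof}
The cohomology of the multiples of $J'$ can be computed on $S'$, from the sequences
$$
0\longrightarrow\mcO_{S'}((m-1)J')\longrightarrow\mcO_{S'}(mJ')\longrightarrow\tau^m\longrightarrow0 .
$$
The bundle $\tau^m$ has no cohomology unless $s+1$ divides $m$, in which case it is trivial. Going up from $h^1(\mcO_{S'})=0$ we get $h^1(sJ')=0$. So $B$ has a section $x_1$ with no zero on $J'$, and we take $x_0=w^{s+1}$. Going down from $h^1(-J')=h^1(K_{S'})=0$, with $m=-1,\dots,-2s-1$, we meet a trivial $\tau^m$ only once. So $h^1(-2B)\leq1$. Finally, $\ell$ is nef and $(A-B)\cdot\ell=-3$.
\end{proof}

\begin{prop}\label{quadrics}
{\rm i)} The image of $S^2H^0(S,A)\to H^0(S,2A)$ has dimension at least $4s-2$.

{\rm ii)} There are $s-2$ quadrics $Q_3,\dots,Q_s$ containing $\phi_A(S)$ whose differentials are independent at $\phi_A(p)$, for all $p$ in a dense open set $S^\circ\subset S$.
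\end{prop}

\begin{proof}
We filter $H^0(S',2L_s)$ by the increasing subspaces
$$
V_m=w^{2s-m}H^0(S',mJ'+2E_9),\qquad m\leq 2s .
$$
Dividing by $w^{2s-m}$ and restricting to $J'$ embeds $V_m/V_{m-1}$ in the two-dimensional space of sections of a line bundle of degree two. Call $i+j$ the \emph{weight} of the monomial $t_it_j$. A monomial of weight $m$ lies in $V_m$, and its class in $V_m/V_{m-1}$ is a non-zero section with divisor $q_i+q_j$. Since $q_0,\dots,q_s$ are distinct, it follows that
\begin{equation}\label{two}
\text{any two distinct monomials of weight $m$ give a basis of $V_m/V_{m-1}$.}
\end{equation}
There is one monomial of each of the weights $0,1,2s-1,2s$, and there are at least two of each weight from $2$ to $2s-2$. This gives $4+2(2s-3)=4s-2$ independent monomials, and proves i).

As $(J'+2E_9)\cdot E_9<0$, we have $H^0(J'+2E_9)=f_0H^0(L_1)$, that is, $V_1=\langle t_0^2,t_0t_1\rangle$. By (\ref{two}) and induction, for $1\leq m\leq2s-2$ the space $V_m$ is spanned by the monomials of weight at most $m$. Now let $3\leq r\leq s$. Besides $t_1t_r$ there are at least two monomials of weight $r+1$. They are $t_0t_{r+1}$ and $t_2t_{r-1}$ if $r<s$, and $t_2t_{s-1}$ and $t_3t_{s-2}$ if $r=s$; the last two are distinct because $s\geq5$. Hence $t_1t_r$ is a linear combination of the other monomials of weight at most $r+1$. We get a quadric
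$$
Q_r=\sum_{i+j\leq r+1}c^r_{ij}T_iT_j,\qquad c^r_{ij}=c^r_{ji},\qquad c^r_{r1}\neq0,
$$
containing $\phi_A(S)$. For $3\leq r,i\leq s$ we have
$$
\frac{\partial Q_r}{\partial T_i}(t_0,\dots,t_s)=2\,w^{s-r}\,w^{i-1}M_{ri},\qquad
M_{ri}=\sum_{0\leq j\leq r+1-i}c^r_{ij}\,w^{r+1-i-j}f_j .
$$
At the point $q_0$ both $w$ and $f_0$ vanish, while $f_1$ does not. Therefore $M_{ri}(q_0)=0$ for $i>r$, and $M_{rr}(q_0)=c^r_{r1}f_1(q_0)\neq0$. So $\det(M_{ri})$ is not identically zero, and neither is the corresponding minor of the Jacobian matrix. This proves ii).
\end{proof}

\subsection{The curve $C$ and its two linear series.}
Choose general sections $a_0,a_1\in H^0(S,A)$. Let $\alpha_0,\alpha_1$ be the corresponding linear forms on $\PP^s$, and put
$$
C=\{x_0a_1-x_1a_0=0\}\subset S,\qquad \Lambda=\{\alpha_0=\alpha_1=0\}\subset\PP^s,\qquad Z=\phi_A^{-1}(\Lambda)\subset C .
$$
The curve $C$ is a general member of a base point free subsystem of $|A+B|$. By Bertini's theorem it is a smooth du Val curve of genus $g$. Likewise, since $|A|$ is base point free, the scheme $Z$ is finite, reduced and contained in $S^\circ$. We set
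$$
\xi=\mcO_C(B),\qquad\eta=\mcO_C(A).
$$
By (\ref{adj}) we have $\xi\eta=\omega_C$, with $\deg\xi=s+1$ and $\deg\eta=3s-1$. As $x_0$ and $x_1$ have no common zero, on $C$ we can write
$$
a_0=zx_0,\qquad a_1=zx_1,\qquad z\in H^0(C,\eta\xi^{-1}).
$$
The divisor of $z$ is $Z$. Thus $\eta=\xi(Z)$ and $\deg Z=2s-2$.

\begin{prop}\label{curve}
{\rm i)} $H^0(\eta\xi^{-1})=\CC z$, $H^0(\xi)=\langle x_0,x_1\rangle$ and $H^0(\eta)=H^0(S,A)$. The map $H^0(\xi)\otimes H^0(\eta)\to H^0(\omega_C)$ is surjective, with kernel spanned by $x_0\otimes a_1-x_1\otimes a_0$.

{\rm ii)} The map $S^2H^0(\eta)\to H^0(\eta^2)$ is surjective, and $|\eta|$ embeds $C$ in $\PP^s$.

{\rm iii)} If $p\in Z$, no non-zero vector of $T_p\Lambda$ is killed by all of $dQ_3,\dots,dQ_s$.
\end{prop}

\begin{proof}
i) Lemma \ref{pencil} ii) and the sequence
$$
0\longrightarrow\mcO_S(-2B)\longrightarrow\mcO_S(A-B)\longrightarrow\eta\xi^{-1}\longrightarrow0
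$$
give $H^0(\eta\xi^{-1})=\CC z$. By the base point free pencil trick, the kernel of $\langle x_0,x_1\rangle\otimes H^0(\eta)\to H^0(\omega_C)$ is then one-dimensional, so that $2h^0(\eta)\leq g+1=2s+2$. On the other hand, $H^0(S,A)$ injects into $H^0(\eta)$, since $h^0(S,-B)=0$. Hence $h^0(\eta)=s+1$ and the multiplication map is surjective. The Riemann-Roch theorem now gives $h^0(\xi)=2$.

ii) Since $h^0(S,A-B)=0$, the space $H^0(S,2A)$ injects into $H^0(\eta^2)$. As $\deg\eta^2=6s-2\geq2g+1$, the bundle $\eta^2$ is very ample and $h^0(\eta^2)=4s-2$. The surjectivity follows from Proposition \ref{quadrics} i). The embedding given by $|\eta^2|$ thus factors through the map given by $|\eta|$, which must be an embedding too.

iii) Since $Z$ is reduced, $a_0$ and $a_1$ are local coordinates on $S$ at $p$. So $d\phi_A(T_pS)$ is a two-dimensional complement to $T_p\Lambda$ in $T_p\PP^s$. It is contained in the common kernel of the $dQ_r$, which also has dimension two because $p\in S^\circ$. Hence the two spaces coincide.
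\end{proof}

\subsection{The normal bundle of $C$ in its scroll.}
From now on the surface plays no role. Let $X_0,X_1$ be the coordinates on $\PP^1$ corresponding to $x_0,x_1$. The two linear series embed $C$ in $\Sigma=\PP^1\times\PP^s$, and
$$
C\subset Y=\{X_0\alpha_1-X_1\alpha_0=0\}\subset\Sigma .
$$
The forms $\alpha_0,\alpha_1$ are independent, so $Y$ is a $\PP^{s-1}$-bundle over $\PP^1$, and in particular it is smooth. In the Segre embedding $\Sigma\subset\PP^g$ it is the section of $\Sigma$ by a hyperplane $\PP^{g-1}$. By Proposition \ref{curve} i), the inclusion $C\subset\PP^{g-1}$ is the canonical map. In particular $C$ is not hyperelliptic.

\begin{prop}\label{vanishing}
$H^0(C,N_{C/Y}\otimes\omega_C^{-1})=0$.
\end{prop}

\begin{proof}
Let $n$ be a section. If $G$ is a form of bidegree $(k,l)$ on $\Sigma$ vanishing on $C$, the differential of $G|_Y$ is a section of $N_{C/Y}^\vee\otimes\xi^k\eta^l$. Pairing it with $n$ we get the derivative of $G$ along $n$,
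$$
n(G)\in H^0(C,\xi^{k-1}\eta^{l-1}).
$$
We apply this to the quadrics $Q_r$, of bidegree $(0,2)$, and to the following forms of bidegree $(1,2)$. Let $u\in H^0(\eta^2\xi^{-1})=H^0(\eta(Z))$. By Proposition \ref{curve} ii) there are quadratic forms $F_0,F_1$ on $\PP^s$ with $F_i|_C=x_iu$. For any such choice, the form
\begin{equation}\label{G}
G=X_1F_0-X_0F_1
\end{equation}
vanishes on $C$, and $n(G)\in H^0(\eta)$. To speak of values at a point, we fix local trivialisations of $\xi$ and $\eta$.

\medskip
{\bf Step 1.} \emph{At the points of $Z$, the section $n$ points along the factor $\PP^1$.}

The divisor $\PP^1\times\Lambda$ of $Y$ cuts on $C$ the reduced scheme $Z$. So it is transverse to $C$, and the fibre of $N_{C/Y}$ at $p\in Z$ is identified with $T_p\PP^1\oplus T_p\Lambda$. Each $n(Q_r)$ belongs to $H^0(\eta\xi^{-1})=\CC z$, and hence vanishes at $p$. By Proposition \ref{curve} iii), the component of $n(p)$ in $T_p\Lambda$ is zero.

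\medskip
{\bf Step 2.} \emph{The section $n$ vanishes on $Z$.}

Write $Z=Z'+Z''$, where $Z'$ consists of the points of $Z$ at which $n\neq0$. For $p\in Z$, the restriction of the form (\ref{G}) to the line $\PP^1\times\{p\}\subset Y$ is
$$
u(p)\,\bigl(x_0(p)X_1-x_1(p)X_0\bigr).
$$
The second factor does not depend on $u$, and has a simple zero at the point where the line meets $C$. By Step 1,
$$
n(G)(p)=b_p\,u(p),
$$
where the constant $b_p$ is independent of $u$, and is non-zero exactly when $p\in Z'$. In particular $n(G)$ lies in $H^0(\eta(-Z''))=H^0(\xi(Z'))$. Consider the evaluation maps at the points of $Z'$,
$$
\rho_1:H^0(\xi(Z'))\longrightarrow\CC^{Z'},\qquad\rho_2:H^0(\eta(Z))\longrightarrow\CC^{Z'}.
$$
We have just seen that an invertible diagonal matrix carries the image of $\rho_2$ into the image of $\rho_1$. So $\cork\rho_1\leq\cork\rho_2$. The cohomology sequences give $\cork\rho_1=h^1(\xi)-h^1(\xi(Z'))$ and $\cork\rho_2\leq h^1(\eta(Z''))$. By Serre duality,
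\begin{equation}\label{ineq}
h^0(\eta)-h^0(\eta(-Z'))\leq h^0(\xi(-Z'')).
\end{equation}
Recall that $\eta$ is very ample and that $|\xi|$ is a base point free pencil. If $Z'\neq0$, there are three cases.
\begin{itemize}
\item If $\deg Z'=1$, the left side of (\ref{ineq}) is $1$. The right side is $0$, since $\deg Z''=2s-3>s+1$.
\item If $\deg Z'\geq2$ and $Z''\neq0$, the left side is at least $2$ and the right side is at most $1$.
\item If $Z'=Z$, the left side is $h^0(\eta)-h^0(\xi)=s-1$ and the right side is $2$.
\end{itemize}
Each case contradicts (\ref{ineq}), so $Z'=0$.

\medskip
{\bf Step 3.} \emph{The section $n$ vanishes on every reduced divisor $D\in|\xi|$ disjoint from $Z$.}

Let $P\cong\PP^{s-1}$ be the fibre of $Y\to\PP^1$ which cuts $D$ on $C$. It is transverse to $C$, so the fibre of $N_{C/Y}$ at $d\in D$ is identified with $T_dP$. We make two observations.

a) Let $G$ be a form of bidegree $(1,2)$ vanishing on $C$. If $n(G)$ vanishes at one point of $D$, then it vanishes on all of $D$. Indeed, by Step 2 we have $n(G)\in H^0(\eta(-Z))=zH^0(\xi)$, and $D$ is the only divisor of $|\xi|$ through any of its points.

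b) Every quadratic form $F$ on $P$ vanishing on $D$ is the restriction of such a $G$. To see this, change the basis of $H^0(\xi)$ so that $D=\{x_0=0\}$. View $P$ as a hyperplane of $\PP^s$, and extend $F$ to a quadratic form $F_0$ on $\PP^s$. Then $F_0|_C=x_0u$ with $u\in H^0(\eta^2\xi^{-1})$, and the form (\ref{G}) restricts to $F$ on $P$, where $(X_0,X_1)=(0,1)$.

Now write $D=d_0+\cdots+d_s$, in any order. Since $h^0(\mcO_C(D-d_i))=1$ for every $i$, any $s$ of these points are linearly independent, by the geometric Riemann-Roch theorem. So there are coordinates $v_1,\dots,v_s$ on $P$ in which $d_1,\dots,d_s$ are the coordinate points and $d_0=(1:\cdots:1)$. For distinct $i,j,k$, the quadratic form
$$
F=v_i(v_j-v_k)
$$
vanishes on $D$. It is singular at $d_m$ for any $m\in\{1,\dots,s\}\setminus\{i,j,k\}$. Extend it to a form $G$ as in b). Then $n(G)(d_m)=0$, and so $n(G)(d_0)=0$ by a). This says that $n(d_0)$ is tangent to the hyperplane $\{v_j=v_k\}$. As $j$ and $k$ vary, these hyperplanes cut out the reduced point $d_0$. Hence $n(d_0)=0$, which proves Step 3.

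\medskip
The divisors $D$ of Step 3 cover all but finitely many points of $C$, so $n=0$.
\end{proof}

\section{The corank of the Gauss-Wahl map.}

We first treat the special curve, and then pass to the general one.

\begin{theorem}\label{upper}
Let $s\geq5$, and let $C$ be the du Val curve of genus $g=2s+1$ constructed in Section \ref{special}. Then $\cork\nu_C\leq1$.
\end{theorem}

\begin{proof}
Put $V=H^0(\xi)^\vee$ and $W=H^0(\eta)^\vee$. The cone over the Segre variety $\Sigma$ lies in $V\otimes W$, and its normal space at $e\otimes e'\neq0$ is $(V/\CC e)\otimes(W/\CC e')$. Therefore
$$
N_{\Sigma/\PP^g}(-1)\cong T_{\PP^1}(-1)\boxtimes T_{\PP^s}(-1)\cong\mcO_{\PP^1}(1)\boxtimes T_{\PP^s}(-1).
$$
As $Y$ is a smooth hyperplane section of $\Sigma$, we have $N_{Y/\PP^{g-1}}=N_{\Sigma/\PP^g}|_Y$. The Euler sequence of $\PP^s$ then gives, on $C$,
$$
0\longrightarrow\xi\eta^{-1}\longrightarrow W\otimes\xi\longrightarrow N_{Y/\PP^{g-1}}(-1)|_C\longrightarrow0 .
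$$
The bundle $\xi\eta^{-1}$ has negative degree. The map $H^1(\xi\eta^{-1})\to W\otimes H^1(\xi)$ is Serre dual to the multiplication map $H^0(\eta)\otimes H^0(\eta)\to H^0(\eta^2)$, so it is injective by Proposition \ref{curve} ii). It follows that
$$
h^0(N_{Y/\PP^{g-1}}(-1)|_C)=\dim W\cdot h^0(\xi)=2(s+1)=g+1 .
$$
By Proposition \ref{vanishing} and the sequence
$$
0\longrightarrow N_{C/Y}(-1)\longrightarrow N_{C/\PP^{g-1}}(-1)\longrightarrow N_{Y/\PP^{g-1}}(-1)|_C\longrightarrow0,
$$
we get $h^0(N_{C/\PP^{g-1}}(-1))\leq g+1$. We conclude by Theorem \ref{WL} i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In a family of smooth curves, being non-hyperelliptic and having $\cork\nu_C\leq1$ are open conditions. The curve of Theorem \ref{upper} satisfies both. Since $\mathcal D_g$ is irreducible, so does the general du Val curve of genus $g$. By Proposition \ref{lower}, its Gauss-Wahl map has corank exactly one.
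\end{proof}

\end{document}
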